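# Concatenation of stationary chains, exit laws, and Williams' problem on invariant distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Williams asked in 1979 when an intensity matrix, possibly with instantaneous states, and a distribution that formally balances it come from a Markov chain in equilibrium. Using a formula for the resolvent of a concatenation in terms of exit laws, we give necessary and sufficient conditions when all states are instantaneous, when finitely many are, and more generally when only finitely many instantaneous states are isolated. For the remaining matrices we prove that no Borel criterion exists.

## 1. Introduction

### 1.1. Markov chains described by their intensities

A model of a queue, a population or a chemical reaction is usually specified by its jump intensities, and its equilibrium is sought by solving the balance equations. When the chain can make infinitely many jumps in finite time, this procedure needs justification. The intensities then describe only pieces of paths, and it is not clear that these pieces can be assembled into a stationary process.

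Let $I$ be a countable set. By theorems of Doob and Kolmogorov, every standard transition function $P(t)=(p_{ij}(t))$ on $I$ has an entrywise derivative $Q=(q_{ij})$ at $t=0$. The off-diagonal entries are finite, and
$$\sum_{j\ne i}q_{ij}\le q_i:=-q_{ii}\le\infty .$$
A state is *stable* if $q_i<\infty$ and *instantaneous* otherwise. We write $S$ for the set of stable states and $U$ for the set of instantaneous ones.

### 1.2. Williams' problem

Suppose now that we are given only a matrix $Q$ with finite non-negative off-diagonal entries, and a strictly positive probability distribution $m$ on $I$. We call $c_{ij}:=m_iq_{ij}$, $i\neq j$, the *flux* from $i$ to $j$, and put $c_{ii}:=0$. We assume throughout that $Q$ is conservative and that $m$ solves the balance equations:
$$\sum_j c_{ij}=\sum_j c_{ji}=m_iq_i\le\infty,\qquad i\in I. \tag{W}$$
A *solution* is a standard transition function with $P'(0)=Q$ and $mP(t)=m$ for all $t$. Williams [19] asked when a solution exists; we use the formulation of [20].

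The matrices with $U=I$ that are derivatives of some transition function were characterized by Williams himself [18]. Prescribing the equilibrium is a different matter, as Section 8.2 shows. Pollett [13] treated stable chains with a single exit. Zhang, Lin and Hou [20] solved the problem for $U=\emptyset$ and for $U$ a single point; see also Pollett and Zhang [14] and Gray, Pollett and Zhang [7]. In these two cases a solution always exists. The reversible case, where $c$ is symmetric, is accessible to Dirichlet forms; see Rogers and Williams [15] and our Appendix. Without reversibility, we know of no earlier criterion even for two instantaneous states.

### 1.3. Functions of finite energy; the results

The *energy* of a function $f$ on $I$ is
$$\mathcal E(f):=\tfrac12\sum_{i,j}c_{ij}(f_i-f_j)^2 .$$
We call $f$ *admissible* if it is bounded, has finite energy, and $Qf(i):=\sum_{j\ne i}q_{ij}(f_j-f_i)$ is bounded on $S$. Our basic condition is:

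**(E)** *Admissible functions separate the points of $U$.*

This condition is always necessary (Lemma 2.1).

For $b\in U$, let $\pi_j(b)$ be the probability that the jump chain started at $j$ and stopped on entering $U$ ends at $b$. Put $\bar c_{ab}:=\sum_jc_{aj}\pi_j(b)$. We say that $a\in U$ is *isolated* if
$$\sum_{b\in U\setminus\{a\}}(\bar c_{ab}+\bar c_{ba})<\infty .$$
Our results are as follows.

1. If $U$ is infinite and only finitely many of its states are isolated, a solution exists iff (E) holds (Theorem 7.2). In particular, *if all states are instantaneous, a solution exists iff the electrical network with conductances $c_{ij}+c_{ji}$ has finite effective conductance between any two vertices* (Corollary 7.3).
2. If $U$ is finite, a solution exists iff (E) holds together with one flux inequality for each subset of $U$ (Theorem 6.4).
3. Among the remaining matrices, those with infinitely many isolated instantaneous states, the ones that have a solution do not form a Borel set (Theorem 8.1).

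In the third case, then, we give no criterion. We prove instead that none can be built from the entries of $Q$ by sums, limits and quantifiers over countable sets.

### 1.4. The main idea

We start from an idea of Bobrowski [1]. A concatenation of dishonest processes is best described by its resolvent, which is the resolvent of the pieces plus a combination of their exit laws. The coefficients of this combination solve a linear consistency condition, and the formula is explicit enough to yield limit theorems.

In our problem the pieces are paths of the minimal chain, and $m$ dictates how often each piece is used. There may be a continuum of exits, so we solve the consistency condition in a Hilbert space. To keep the balance, we compensate each piece by a jump from its end back to its beginning. This gives a stationary chain, but one with unwanted jumps between instantaneous states.

These jumps are then removed one at a time. An unwanted jump $i\to j$ is replaced by two jumps $i\to k\to j$, with $k$ very close to $i$ or to $j$. This preserves $m$, and the resolvent hardly changes. The two new jumps are treated in the same way later, and in the limit no unwanted jump is left.

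Several ingredients are classical. Decompositions of resolvents at a state or a finite set go back to Neveu [12]; see also Chen and Renshaw [2]. Bilinear forms on a boundary were used to describe extensions of diffusions by Fukushima [4] and Kunita [11]. The measure on pieces of paths is due to Hunt [8] and Kuznetsov (see [6]). Building a chain by successive small modifications is in the spirit of Freedman [3].

### 1.5. Structure of the paper

Section 2 contains preliminaries. In Section 3 we use exit laws of finite sets to modify a given chain. Section 4 describes the minimal chain and its boundary, and Section 5 contains the concatenation theorem. The case of finite $U$ is treated in Section 6, and the limit theorem for infinite $U$ is proved in Section 7. Section 8 contains examples, the last of which proves the third result above. The reversible case is recalled in the Appendix.

## 2. Preliminaries on stationary chains and resolvents

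The normalization of $m$ plays no role, so from now on $m$ is any strictly positive finite measure. We write $\langle f,g\rangle:=\sum_im_if_ig_i$.

By a *chain* we mean a standard transition function with $mP(t)=m$; it is necessarily honest. Equivalently, it is a strongly continuous positive semigroup in $\ell^2(m)$ which, together with its adjoint, fixes the constants. We denote its generator by $L$, its resolvent by $R_\lambda$, and its intensities and flux by $\tilde q_{ij}$ and $\tilde c_{ij}$. Then
$$\tilde q_{ij}=\lim_{\lambda\to\infty}\lambda\bigl(\lambda R_\lambda(i,j)-\delta_{ij}\bigr),\qquad \lambda R_\lambda(i,j)\le m_j/m_i . \tag{2.1}$$
The adjoint semigroup is the *dual* chain, and its flux is the transpose of $\tilde c$. Dual objects are marked with a hat.

Conversely, suppose that non-negative matrices $R_\lambda$, $\lambda\ge1$, satisfy the Hilbert equation $R_\mu-R_\lambda=(\lambda-\mu)R_\lambda R_\mu$, and that
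$$\lambda R_\lambda1=1,\qquad \lambda mR_\lambda=m,\qquad \lambda_nR_{\lambda_n}(i,i)\to1\quad(i\in I) \tag{2.2}$$
for some sequence $\lambda_n\to\infty$. Then the $\lambda R_\lambda$ are contractions in $\ell^2(m)$, and $\lambda_nR_{\lambda_n}$ converges strongly to the identity. By the Hille–Yosida theorem, $R_\lambda$ is the resolvent of a chain.

A chain will be called a *supersolution* if $\tilde q_{ij}\ge q_{ij}$ for all $i\ne j$, and $\tilde q_{ij}=q_{ij}$ for all $i\in S$, $j\in I$. The number $\tilde c_{ij}-c_{ij}$ is its *excess* on the pair $(i,j)$.

**Lemma 2.1.** *A supersolution has excess only on pairs of instantaneous states, and if it has no excess it is a solution. Its dual is a supersolution for the transposed flux. For bounded $g$, the function $f=R_\lambda g$ is admissible and $\lambda f-Qf=g$ on $S$. In particular, (E) is necessary for the existence of a solution.*

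*Proof.* For $j\in S$, the Doob–Kolmogorov inequality for the dual chain gives $\sum_i\tilde c_{ij}\le m_jq_j=\sum_ic_{ij}$. Hence there is no excess in column $j$. For $a\in U$ we have $\tilde q_a\ge\sum_{j\ne a}q_{aj}=\infty$. This proves the first two sentences.

The equation $\lambda f-Qf=g$ is the backward equation, which holds at every stable state with a conservative row. Moreover,
$$\frac1{2t}\sum_{i,j}m_ip_{ij}(t)(f_i-f_j)^2=\frac1t\langle f,f-P(t)f\rangle\longrightarrow\langle f,g-\lambda f\rangle\qquad(t\to0),$$
so $\mathcal E(f)<\infty$ by Fatou's lemma. Finally, $R_\lambda1_a$ separates $a$ from a given $b\neq a$ when $\lambda$ is large. ∎

## 3. Exit laws of finite sets

### 3.1. A chain as a concatenation

Fix a chain and a finite set $F\subset I$. Let $R^F_\lambda$ be the resolvent of the chain killed at the time $T$ of first entrance to $F$. Its rows and columns indexed by $F$ vanish. The exit laws of the killed chain are
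$$h^a_\lambda(i):=\mathbb E_i[e^{-\lambda T};X_T=a],\qquad a\in F.$$
They are non-negative, their sum is at most $1$, and $h_\lambda^a(b)=\delta_{ab}$ on $F$. The first entrance decomposition reads
$$R_\lambda g=R^F_\lambda g+\sum_{a\in F}R_\lambda g(a)\,h^a_\lambda . \tag{3.1}$$

The restriction $G_\lambda$ of $R_\lambda$ to $F\times F$ is invertible, because $\langle g,R_\lambda g\rangle\ge\lambda\langle R_\lambda g,R_\lambda g\rangle>0$ for $g\ne0$. By (3.1), the matrix with columns $h_\lambda^a$ equals $R_\lambda|_{I\times F}\,G_\lambda^{-1}$. Thus each $h^a_\lambda$ has the form $R_\lambda g$ with $g$ supported in $F$.

Put $M_\lambda(a,b):=m_aG_\lambda^{-1}(a,b)$. The same matrix identity for the dual chain shows that the coefficients in (3.1) satisfy the consistency condition
$$\sum_{b\in F}M_\lambda(a,b)R_\lambda g(b)=\langle\hat h^a_\lambda,g\rangle,\qquad a\in F. \tag{3.2}$$

**Lemma 3.1.** *For distinct $a,b\in F$ and $\mu>0$,*
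$$-M_\mu(a,b)=\tilde c_{ab}+\lim_{\lambda\to\infty}(\lambda-\mu)\langle\hat h^a_\mu,h^b_\lambda\rangle . \tag{3.3}$$
*The $a$th row of $M_\mu$ sums to $\mu\langle\hat h_\mu^a,1\rangle$, and the $a$th column sums to $\mu\langle h^a_\mu,1\rangle$.*

*Proof.* Restrict the Hilbert equation to $F\times F$, and multiply it by $G_\mu^{-1}$ on the left and by $G_\lambda^{-1}$ on the right. In view of (3.2), this gives
$$M_\lambda(a,b)-M_\mu(a,b)=(\lambda-\mu)\langle\hat h^a_\mu,h^b_\lambda\rangle .$$
The diagonal entries of $\lambda G_\lambda$ tend to $1$, and the others are $(\tilde q_{ab}+o(1))/\lambda$. Hence $M_\lambda(a,b)\to-\tilde c_{ab}$, which proves (3.3). The row sums follow from (3.2) with $g=1$, and the column sums follow by duality. ∎

### 3.2. Changing finitely many intensities

**Lemma 3.2.** *Let $B$ be a matrix with finitely many non-zero entries such that $B1=0$, $mB=0$, and $\tilde q_{ij}+B_{ij}\ge0$ for $i\ne j$. Then $L+B$ generates a chain with intensities $\tilde q_{ij}+B_{ij}$.*

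*Proof.* Let $B$ be supported in $F\times F$. As a bounded perturbation of $L$, the operator $L+B$ generates a semigroup, and this semigroup and its adjoint fix the constants. For large $\lambda$ its resolvent satisfies $R'_\lambda g=R_\lambda(g+BR'_\lambda g)$. Since $BR'_\lambda g$ is supported in $F$, it follows that $R'_\lambda$ satisfies (3.1) and (3.2) with the same $R^F_\lambda$, $h_\lambda^a$, $\hat h_\lambda^a$, and with $M_\lambda(a,b)-m_aB_{ab}$ in place of $M_\lambda(a,b)$.

By Lemma 3.1, the new matrix has non-positive off-diagonal entries and positive row sums. Its inverse is therefore non-negative, and so is $R'_\lambda$. Hence we have a chain. Finally, $\lambda^2(R'_\lambda-R_\lambda)=(\lambda R_\lambda)B(\lambda R'_\lambda)\to B$ entrywise. ∎

Let $i,j,k$ be distinct and $0\le\phi\le\tilde c_{ij}$. To *reroute the flux $\phi$ from $(i,j)$ through $k$* is to apply Lemma 3.2 with
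$$Bf:=\phi\,(f_k-f_j)\bigl(m_i^{-1}1_i-m_k^{-1}1_k\bigr).$$
This lowers $\tilde c_{ij}$ by $\phi$, and raises $\tilde c_{ik}$ and $\tilde c_{kj}$ by $\phi$. We measure the effect by the distance
$$d(R,R'):=\sup\{m_x|R_\lambda(x,y)-R'_\lambda(x,y)|:\ \lambda\ge1,\ x,y\in I\},$$
which is unchanged when both chains are replaced by their duals. We also put $\rho_j:=1-h^j_1$, where $h^j_1$ corresponds to $F=\{j\}$.

**Lemma 3.3.** *For the rerouted chain, $d(R,R')\le\phi\min(\rho_j(k),\hat\rho_i(k))$.*

*Proof.* Let $\lambda\geq 1$. From $R'_\lambda-R_\lambda=R'_\lambda BR_\lambda$ and the inequality in (2.1),
$$m_x|R'_\lambda(x,y)-R_\lambda(x,y)|\le\phi\,|R_\lambda(k,y)-R_\lambda(j,y)| .$$
For $F=\{j\}$, formula (3.1) gives $1-h_\lambda^j=\lambda R^F_\lambda1$ and
$$R_\lambda(k,y)-R_\lambda(j,y)=R^F_\lambda(k,y)-\lambda R_\lambda(j,y)\,R^F_\lambda1(k).$$
Both terms on the right lie between $0$ and $R^F_\lambda1(k)\le R_1^F1(k)=\rho_j(k)$. This proves the first bound. The second is the first applied to the dual chain, in which the flux is rerouted from $(j,i)$ through $k$. ∎

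### 3.3. Erasing an instantaneous state

**Lemma 3.4.** *Suppose that $o$ is an instantaneous state of a chain on $I\cup\{o\}$. Then there is a chain on $I$, with invariant measure $m|_I$, that has the same intensities on $I\times I$.*

*Proof.* Let $g$ be a bounded function on $I$, extended by $g(o)=0$. The equation $\lambda1_If-Lf=g$ is equivalent to $f=R_\lambda(g+\lambda f(o)1_o)$. Since $\lambda R_\lambda(o,o)<1$, it has exactly one solution. On $I$ this solution is $R'_\lambda g$, where
$$R'_\lambda(i,j):=R_\lambda(i,j)+\frac{\lambda R_\lambda(i,o)R_\lambda(o,j)}{1-\lambda R_\lambda(o,o)} .$$
Uniqueness gives the Hilbert equation and $\lambda R'_\lambda1=1$. Integrating the equation against $m$ gives invariance. The fraction, multiplied by $\lambda^2$, tends to $\tilde q_{io}\tilde q_{oj}/\tilde q_o=0$. The claim follows from (2.1) and (2.2). ∎

## 4. Exit laws of the minimal chain; the boundary

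### 4.1. The minimal chain

From now on, under $\mathbb P_j$, $j\in S$, the process $X$ is Feller's minimal chain for $Q$. It runs until the time $\zeta$ at which it jumps to $U$ or explodes. Let $\phi_{ij}(t)$, $i,j\in S$, be its transition function and $\Phi_\lambda$ its resolvent. The transposed flux defines the dual minimal chain. Reversing finite paths shows that $m_i\phi_{ij}(t)=m_j\hat\phi_{ji}(t)$, so $m|_S$ is excessive.

The limit of $\sum_{i}m_i\phi_{ij}(t)$ as $t\to\infty$ is a finite invariant measure, and is thus carried by closed recurrent classes. On such a class the excessive measure $m$ is invariant. By (W), no flux enters the class. Any solution agrees there with the minimal chain and, being stationary, never enters the class from outside.

Such classes therefore affect neither (E) nor the existence of a solution, and *we discard them*. Then $\zeta<\infty$ a.s., for both the minimal chain and its dual.

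### 4.2. The boundary

Let $\partial^+$ and $\partial^-$ be two copies of $S^{\mathbb N}$, each with the $\sigma$-field of shift-invariant sets. We call their points *exits* and *entrances*, respectively. The boundary is the disjoint union
$$\partial:=U\cup\partial^+\cup\partial^- .$$
The end $Z^+$ of a minimal path is the state of $U$ to which it jumps or, if it explodes, the sequence of its states, regarded as a point of $\partial^+$. For the dual chain we define $Z^-\in U\cup\partial^-$ in the same way. The exit laws are
$$\ell_\lambda u(j):=\mathbb E_j[e^{-\lambda\zeta}u(Z^+)],\qquad\hat\ell_\lambda u(j):=\hat{\mathbb E}_j[e^{-\lambda\zeta}u(Z^-)],\qquad j\in S.$$

We use the following classical representation of a purely excessive measure; see [8] and [6, Sections 5 and 6]. There is a $\sigma$-finite measure $\mathbf n$ on paths $(X_t)_{0<t<\zeta}$ in $S$, Markov with the transition law of the minimal chain, such that
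$$\mathbf n\int_0^\zeta F\bigl((X_{t-s})_{0\le s<t}\bigr)\,1_{\{X_t=j\}}\,G\bigl((X_{t+s})_{0\le s<\zeta-t}\bigr)\,dt=m_j\,\hat{\mathbb E}_jF\ \mathbb E_jG \tag{4.1}$$
for non-negative path functionals $F$ and $G$. Its time reversal is the corresponding measure for the dual chain.

We regard the two ends $Z^-$ and $Z^+$ as parts of the path, and write $u^\pm:=u(Z^\pm)$. By shift invariance, it does not matter from which time on the sequences of states are read.

Formula (4.1) has three consequences. First, the occupation measure of $\mathbf n$ is $m|_S$, so that $\mathbf n[\zeta]<\infty$. Second, for bounded $u$ and $v$,
$$(\lambda-\mu)\sum_{j\in S}m_j\,\hat\ell_\mu v(j)\,\ell_\lambda u(j)=\mathbf n[(e^{-\mu\zeta}-e^{-\lambda\zeta})\,v^-u^+]. \tag{4.2}$$
Third, for $a\in U$, the restriction of $\mathbf n$ to $\{Z^-=a\}$ is $\sum_{k\in S}c_{ak}\mathbb P_k$. This is because $m_j\hat{\mathbb P}_j(\zeta\in dt,Z^-=a)=\sum_kc_{ak}\phi_{kj}(t)\,dt$.

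We now add to $\mathbf n$, for all distinct $a,b\in U$, an atom of mass $c_{ab}$ at the trivial path with $\zeta=0$, $Z^-=a$, $Z^+=b$. Formulae (4.1) and (4.2) remain true, and $\mathbf n(Z^-=a,Z^+=b)=\bar c_{ab}$.

### 4.3. Boundary functions of finite energy

Define a finite measure $\sigma$ on $\partial$ by
$$\int u\,d\sigma:=\sum_{a\in U}m_au(a)+\mathbf n[(1-e^{-\zeta})(u^++u^-)].$$
Functions and sets on $\partial$ are considered up to $\sigma$-null sets; the laws of $Z^\pm$ do not charge such sets. Let $\mathcal F$ be the space of $u$ with
$$\|u\|^2:=\int u^2\,d\sigma+\mathbf n[(u^+-u^-)^2]<\infty .$$
This is a Hilbert space and a lattice, and it contains the constants. It is the same for $c$ and for its transpose.

For a bounded $f$ on $I$, define $f^*$ on $\partial$ as $f$ on $U$, and as the upper limit of $f$ along the sequence on $\partial^\pm$.

**Lemma 4.1.** *If $f$ is admissible, then $f^*\in\mathcal F$ and $f=\Phi_\lambda(\lambda f-Qf)+\ell_\lambda f^*$ on $S$. In particular, under (E), $\mathcal F$ separates the points of $U$.*

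*Proof.* Let $\xi_t:=f(X_t)$ for $t<\zeta$ and $\xi_t:=f^*(Z^+)$ for $t\ge\zeta$. Put $\Gamma(i):=\sum_{j\neq i}q_{ij}(f_j-f_i)^2$. Under $\mathbb P_j$, the process
$$\xi_t-\int_0^{t\wedge\zeta}Qf(X_s)\,ds,$$
stopped at the $n$th jump, is a martingale. It is bounded on bounded time intervals, uniformly in $n$. Letting $n\to\infty$, we see that $f(X_t)$ converges at an explosion, and that the unstopped process is a martingale with predictable variation $\int_0^{t\wedge\zeta}\Gamma(X_s)\,ds$. This yields the formula for $f$.

Let $\omega$ be the total oscillation of $\xi$. We apply Doob's inequality on $[0,1]$, and use $\omega^2\le4\|f\|_\infty^2\,\zeta$ on $\{\zeta>1\}$. This gives
$$\mathbb E_j\omega^2\le K\,\mathbb E_j\int_0^\zeta(1+\Gamma(X_s))\,ds,$$
with $K$ independent of $j$. Using the Markov property of $\mathbf n$ at time $t$ and letting $t\downarrow0$, we obtain
$$\mathbf n[\omega^2;\zeta>0]\le K\sum_{i\in S}m_i(1+\Gamma(i))<\infty .$$
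If $Z^-\in\partial^-$, then $|f^*(Z^+)-f^*(Z^-)|\le\omega$. If $Z^-\in U$, the initial jump of $f$ must be added. The squares of these jumps, including those of trivial paths, have $\mathbf n$-integral at most $2\mathcal E(f)$. ∎

## 5. Concatenation of minimal paths

### 5.1. Set-up

Let $\mathcal G$ be a closed subspace and sublattice of $\mathcal F$ that contains the constants and separates the points of $U$. Let $\mathcal D$ be a bounded bilinear form on $\mathcal G$ with the following properties.

- **(D1)** $\mathcal D(1,\cdot)=\mathcal D(\cdot,1)=0$.
- **(D2)** $\mathcal D(u,v)\le-\mathbf n[u^+v^-]$ whenever $u,v\ge0$ and $uv=0$.
- **(D3)** $\mathcal D(u,u)\ge\kappa\,\mathbf n[(u^+-u^-)^2]$, where either $\kappa=1$, or $\kappa=\frac12$ and $\dim\mathcal G<\infty$.

Intuitively, $\mathcal G$ says which boundary points are glued together, and $\mathcal D$ describes the traffic between them. The form
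$$\mathcal D_0(u,v):=\mathbf n[(u^+-u^-)(v^+-v^-)]$$
satisfies (D1)–(D3) on every $\mathcal G$. It compensates each path by a jump in the opposite direction.

In this section (W) is used only at stable states. We may thus add to $U$ an auxiliary state that carries no flux, and we shall do so in Section 6.2.

### 5.2. Consistency condition and the definition

For bounded $g$ and $\lambda>0$ we put
$$R_\lambda g:=\Phi_\lambda g+\ell_\lambda u\ \text{ on }S,\qquad R_\lambda g:=u\ \text{ on }U. \tag{5.1}$$
Here $u\in\mathcal G$ is to satisfy
$$\mathcal B_\lambda(u,v)=\sum_{a\in U}m_ag(a)v(a)+\mathbf n\Bigl[v^-\!\int_0^\zeta e^{-\lambda t}g(X_t)\,dt\Bigr],\qquad v\in\mathcal G, \tag{5.2}$$
where
$$\mathcal B_\lambda(u,v):=\lambda\sum_{a\in U}m_au(a)v(a)+\mathbf n[(1-e^{-\lambda\zeta})u^+v^-]+\mathcal D(u,v).$$

**Lemma 5.1.** *For every bounded linear functional $\Psi$ on $\mathcal G$, each of the equations $\mathcal B_\lambda(u,\cdot)=\Psi$ and $\mathcal B_\lambda(\cdot,u)=\Psi$ has exactly one solution. The solution is non-negative if $\Psi$ is.*

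*Proof.* The form $\mathcal B_\lambda$ is bounded. By (D3),
$$\mathcal B_\lambda(u,u)\ge\lambda\sum_{a\in U}m_au(a)^2+\tfrac12\mathbf n\bigl[(1-e^{-\lambda\zeta})((u^+)^2+(u^-)^2)\bigr]+(\kappa-\tfrac12)\,\mathbf n[(u^+-u^-)^2]. \tag{5.3}$$
So it is coercive in both cases of (D3), and the Lax–Milgram lemma applies. By (D2),
$$\mathcal B_\lambda(u,v)\le-\mathbf n[e^{-\lambda\zeta}u^+v^-]\le0\qquad\text{if }u,v\ge0,\ uv=0. \tag{5.4}$$
Let $\Psi\ge0$, and write the solution as $u=u_1-u_2$ with $u_1=u\vee0$. Testing either equation with $u_2$ and using (5.4) gives $0\le\Psi(u_2)\le-\mathcal B_\lambda(u_2,u_2)$. Hence $u_2=0$. ∎

The right-hand side of (5.2) is a bounded functional of $v$, non-negative if $g\geq 0$. For $g=\lambda1$ the solution is $u=1$. Thus $u$ is always bounded, (5.1) defines a non-negative operator, and $\lambda R_\lambda1=1$. Conditioning on the first jump shows that
$$(\lambda-Q)R_\lambda g=g\quad\text{on }S. \tag{5.5}$$

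### 5.3. The family $R_\lambda$ is the resolvent of a supersolution

**Theorem 5.2.** *Formula (5.1) defines the resolvent of a supersolution. Moreover, if $a\in U$ and all members of $\mathcal G$ are constant on a set $A\ni a$, then*
$$m_a\tilde q_a\ge\mathbf n(\zeta>0,\ Z^-\in A). \tag{5.6}$$

*Proof.* **Step 1. The Hilbert equation and invariance.** Fix $\mu>0$ and $g$. Let $u$ be the corresponding solution of (5.2), and let $f:=R_\mu g$. For $\lambda\ge0$ and bounded $k$ put
$$Y_\lambda(k):=\int_0^\zeta e^{-\lambda t}k(X_t)\,dt+e^{-\lambda\zeta}u^+ .$$
In this notation (5.2) reads
$$\mathcal D(u,v)=\sum_{a\in U}m_a\bigl(g(a)-\mu u(a)\bigr)v(a)+\mathbf n\bigl[v^-(Y_\mu(g)-u^+)\bigr]. \tag{5.7}$$
With $\theta_t$ denoting the shift, on every path we have
$$Y_\mu(g)-Y_\lambda(g)=(\lambda-\mu)\int_0^\zeta e^{-\lambda t}\,Y_\mu(g)\circ\theta_t\,dt .$$
Let $g':=g+(\lambda-\mu)f$. By the Markov property, $Y_\mu(g)-Y_\lambda(g')$ has integral zero with respect to each $\mathbb P_j$ and with respect to $v^-\mathbf n$. Also, $g'-\lambda u=g-\mu u$ on $U$. So (5.7) holds with $(\lambda,g')$ in place of $(\mu,g)$.

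For $\lambda>0$ we conclude that $R_\lambda g'=f$, which is the Hilbert equation. For $\lambda=0$ and $v=1$ we obtain $\langle g-\mu f,1\rangle=0$, by (D1). This identity shows that $R_\mu g_n\downarrow0$ whenever $g_n\downarrow0$. Hence $R_\mu$ is given by a matrix, and $\mu mR_\mu=m$.

**Step 2. Regularity.** We first check that $R_1$ is injective. Let $R_1g=0$. Then $g=0$ on $S$ by (5.5), and $u=0$ on $U$. Taking $v=u$ in (5.2) gives $u=0$. Therefore $\sum_{a\in U}m_ag(a)v(a)=0$ for all $v\in\mathcal G$. Since $\mathcal G$ is a separating lattice with constants, each $1_a$ is, on $U$, a bounded pointwise limit of its members. So $g=0$.

Let $\Pi$ be an entrywise limit point of $\lambda R_\lambda$ as $\lambda\to\infty$. The Hilbert equation gives $R_1\Pi1_j=R_11_j$ for all $j$, so $\Pi$ is the identity. Thus (2.2) holds, and we have a chain.

**Step 3. Intensities involving a stable state.** By (5.5) and dominated convergence, $\tilde q_{ij}=q_{ij}$ for $i\in S$.

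Fix $a\in U$, and let $w\ge0$ satisfy $\mathcal B_\lambda(u,w)=u(a)$ for all $u\in\mathcal G$. Then $R_\lambda g(a)$ equals the right-hand side of (5.2) with $v=w$. In particular $m_aw(a)=R_\lambda(a,a)$. Since $w$ is constant on $A$, for $g\ge0$ we get
$$m_aR_\lambda g(a)\ge R_\lambda(a,a)\,\mathbf n\Bigl[\int_0^\zeta e^{-\lambda t}g(X_t)\,dt;\ Z^-\in A\Bigr].$$
Take $g=1_S$, use $\lambda R_\lambda1_S(a)\le1-\lambda R_\lambda(a,a)$, and let $\lambda\to\infty$; this proves (5.6). For $A=\{a\}$ and $g=1_j$, $j\in S$, the $\mathbf n$-integral is at least $c_{aj}/(\lambda+q_j)$. Hence $\tilde q_{aj}\ge q_{aj}$.

**Step 4. Intensities between instantaneous states.** Let $a,b\in U$ be distinct, and put
$$\mathcal B'_\lambda(u,v):=\mathcal B_\lambda(u,v)+c_{ab}u(b)v(a).$$
By (5.3), this form is coercive for large $\lambda$. By (5.4), and because of the trivial path from $a$ to $b$, it is still non-positive when $u,v\ge0$ and $uv=0$. As in Lemma 5.1, there is a $z\ge0$ with $\mathcal B'_\lambda(z,v)=m_bv(b)$ for all $v$.

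This $z$ solves (5.2) for $g=1_b-q_{ab}z(b)1_a$. Evaluating at $a$ and at $b$ gives
$$R_\lambda(a,b)\ge q_{ab}\,z(b)R_\lambda(a,a),\qquad z(b)=\frac{R_\lambda(b,b)}{1+q_{ab}R_\lambda(b,a)} .$$
Hence $\tilde q_{ab}\ge q_{ab}$. ∎

## 6. Finitely many instantaneous states

In this section $U$ is finite and non-empty, and (E) holds.

### 6.1. Tied boundary points and the flux inequalities

For $a\in U$, consider the non-negative members of $\mathcal F$ that vanish at $a$. One of them, say $\varphi_a$, has a zero set of minimal $\sigma$-measure: take a convergent positive combination of a minimizing sequence. Let
$$[a]:=\{\varphi_a=0\}.$$
Every $u\in\mathcal F$ equals $u(a)$ on $[a]$, since otherwise $\varphi_a+|u-u(a)|$ would have a smaller zero set. Clearly $[a]$ is the largest set with this property. We think of it as the part of the boundary that is tied to $a$.

By Lemma 4.1, for each pair $a\ne b$ there is a $u\in\mathcal F$ with $|u(a)-u(b)|=1$. Adding $|u-u(a)|$ to $\varphi_a$ and $|u-u(b)|$ to $\varphi_b$, we may assume that
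$$\varphi_a+\varphi_b\ge1,\qquad a\ne b. \tag{6.1}$$

Write $[V]:=\bigcup_{a\in V}[a]$. Our second condition is:

**(K)** *For every partition of $U$ into two sets $V$ and $W$,*
$$\mathbf n\bigl(Z^-\in[V],\ Z^+\in[W]\bigr)\le\mathbf n\bigl(Z^-\notin[V],\ Z^+\notin[W]\bigr).$$

The left-hand side counts the paths that force a passage from $V$ to $W$. The right-hand side counts those that can be used on the way back.

**Lemma 6.1.** *If there is a solution, then (K) holds.*

*Proof.* Apply Section 3.1 to the solution, with $F=U$, and put $h^V_\lambda:=\sum_{a\in V}h^a_\lambda$. By Lemmas 2.1 and 4.1, $h^V_\lambda=\ell_\lambda u$ on $S$, where $u\in\mathcal F$, $0\le u\le1$, $u=1$ on $V$ and $u=0$ on $W$. Hence, on $S$,
$$\ell_\lambda1_{[V]}\le h^V_\lambda\le\ell_\lambda(1-1_{[W]}).$$
The same is true with $V$ and $W$ interchanged, and for the dual chain. Write $M_\mu(V,W)$ for the sum of the entries of $M_\mu$ over $V\times W$. Then (3.3) and (4.2) give
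$$-M_\mu(V,W)\ge\mathbf n\bigl[e^{-\mu\zeta};\ Z^-\in[V],\ Z^+\in[W]\bigr],$$
$$-M_\mu(W,V)\le\mathbf n\bigl(Z^-\notin[V],\ Z^+\notin[W]\bigr).$$
Here the terms $c_{ab}$ of (3.3) are accounted for by the trivial paths. The left-hand sides differ by $M_\mu(V,U)-M_\mu(U,V)$, which is $O(\mu)$ by Lemma 3.1. It remains to let $\mu\to0$. ∎

For the converse, put
$$O_\varepsilon:=\{\varphi_a>\varepsilon\text{ for all }a\in U\},\qquad 0<\varepsilon\le\tfrac13 .$$
As $\varepsilon\downarrow0$, these sets increase to $\partial\setminus[U]$. There are two cases.

### 6.2. Infinite flux away from the instantaneous states

**Lemma 6.2.** *If $\mathbf n(Z^-\in O_\varepsilon)=\infty$ for some $\varepsilon$, then there is a solution.*

*Proof.* Add to $U$ a state $o$ with $m_o=1$ and no flux. Let $\mathcal G$ consist of the functions in the enlarged $\mathcal F$ that are constant on $O_\varepsilon\cup\{o\}$. It contains the functions $(\varepsilon-\varphi_a)\vee0$, extended by $0$ at $o$, so it separates the points of $U\cup\{o\}$.

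Theorem 5.2 with $\mathcal D=\mathcal D_0$ gives a supersolution on $I\cup\{o\}$. By (5.6), the state $o$ is instantaneous. As in Lemma 2.1, there is no excess in stable columns. We reroute through $o$ the excess on each of the finitely many pairs in $U$, and then erase $o$ by Lemma 3.4. The result is a solution. ∎

### 6.3. Finite flux away from the instantaneous states

**Lemma 6.3.** *If $\mathbf n(Z^-\in O_\varepsilon)<\infty$ for all $\varepsilon$ and (K) holds, then there is a solution.*

*Proof.* **Step 1. Cuts.** Call $C\subset\partial$ a *cut* if $1_C\in\mathcal F$. The net flux out of a cut, $\delta(C):=\mathbf n[1_C^--1_C^+]$, is finite and additive in $C$.

Since $\varphi_a\in\mathcal F$, the paths with $Z^+\in O_\varepsilon$ and $Z^-\notin O_{\varepsilon/2}$ have finite mass. So $\mathbf n(Z^+\in O_\varepsilon)<\infty$ as well. By (6.1), the sets $D_a:=\{\varphi_a\le\frac13\}$ are disjoint, and the flux between any two of them is finite. Hence they are cuts. We add $O_{1/3}$ to one of them, so that they partition $\partial$.

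Let $N_a^\pm:=(D_a\setminus[a])\cap\partial^\pm$, and put
$$d_a:=\delta(D_a),\qquad \bar x_a:=\mathbf n(Z^+\in N^+_a),\qquad \bar y_a:=\mathbf n(Z^-\in N^-_a).$$
We claim that for every partition $U=V\cup W$,
$$\sum_{a\in V}(d_a-\bar y_a)-\sum_{a\in W}\bar x_a\le0 .$$
This is trivial if a term is infinite. Otherwise the left-hand side is $\delta(C)$ for the cut $C=[V]\cup\bigcup_{a\in U}N^+_a$. Now $Z^-\in C$ iff $Z^-\in[V]$, and $Z^+\notin C$ iff $Z^+\in[W]$. So $\delta(C)\le0$ is precisely (K).

Maximizing over partitions gives $\sum_a\max(d_a-\bar y_a,-\bar x_a)\le0$. We now choose subsets of $N_a^+$ and $N^-_a$ with finite fluxes $x_a$ and $y_a$. If the whole set has finite flux, we take all of it. Otherwise we take its intersection with $O_\varepsilon$, whose flux tends to infinity as $\varepsilon\downarrow0$. For small $\varepsilon$ we then have
$$\sum_a\max(d_a-y_a,-x_a)\le0. \tag{6.2}$$

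Let $C_+$ and $C_-$ be the unions of the chosen sets of exits and entrances, respectively, and let $C_a:=D_a\setminus(C_+\cup C_-)$. These cuts partition $\partial$. We have $\delta_a:=\delta(C_a)=d_a+x_a-y_a$, so (6.2) says that $\sum_a(\delta_a\vee0)\le\sum_ax_a$.

**Step 2. Concatenation.** Define a non-negative compensating flux between these cuts by
$$\gamma_{+,a}:=\delta_a\vee0,\qquad\gamma_{a,-}:=(-\delta_a)\vee0,\qquad\gamma_{+,-}:=\sum_ax_a-\sum_a(\delta_a\vee0),$$
all other $\gamma_{k,l}$ being zero. The fluxes $\mathbf n$ and $\gamma$ together are balanced at each $C_a$ and at $C_+$, hence also at $C_-$. If $C_+$ or $C_-$ is null, no flux touches it and we omit it.

Let $\mathcal G$ consist of the functions $u$ that have a constant value $u_k$ on each $C_k$, and put
$$\mathcal D(u,v):=\mathbf n[(u^--u^+)v^-]+\sum_{k,l}\gamma_{k,l}(u_k-u_l)v_k .$$
Condition (D2) is clear. Balance gives (D1), and also
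$$2\mathcal D(u,u)=\mathbf n[(u^+-u^-)^2]+\sum_{k,l}\gamma_{k,l}(u_k-u_l)^2,$$
which implies (D3). Theorem 5.2 yields a supersolution.

**Step 3. There is no excess.** Fix distinct $a,b\in U$. Let $u$ solve (5.2) for $g=\lambda1_b$, so that $0\le u\le1$. Taking $v=1_{C_-}$ gives
$$u_-\,\mathbf n(Z^-\in C_-)=\mathbf n[e^{-\lambda\zeta}u^+;\ Z^-\in C_-].$$
These paths have finite total mass and positive duration, so $u_-\to0$ as $\lambda\to\infty$. Taking $v=1_{C_a}$ and dropping non-negative terms gives
$$\lambda m_au(a)\le\mathbf n[e^{-\lambda\zeta}u^+;\ Z^-\in C_a,\ Z^+\notin C_a]+\gamma_{a,-}u_- .$$
The left-hand side tends to $\tilde c_{ab}$. The integral is over a set of finite mass, and only trivial paths contribute to its limit. Since $u\to1_b$ on $U$, this limit is $c_{ab}$. ∎

Lemmas 2.1 and 6.1–6.3 prove the main result of this section.

**Theorem 6.4.** *Assume (W), and let $U$ be finite and non-empty. A solution exists iff (E) and (K) hold.*

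If $U$ is a single point, both conditions hold automatically, and we recover the known result of [20, 7].

## 7. A limit theorem: infinitely many instantaneous states

We now remove the excess of a supersolution by infinitely many reroutings. The following lemma supplies the states through which we reroute.

**Lemma 7.1.** *Consider a supersolution, and let $a\in U$ be non-isolated. For every $\varepsilon>0$ there are infinitely many $k\in U$ with $\rho_a(k)<\varepsilon$, and infinitely many with $\hat\rho_a(k)<\varepsilon$.*

*Proof.* By Lemmas 2.1 and 4.1, $\mathcal F$ separates the points of $U$. So $\bar c_{ak}+\bar c_{ka}<\infty$ for each $k\ne a$. By the same lemmas $\rho_a^*\in\mathcal F$. Since $\rho_a(a)=0$, this gives
$$\sum_{k\in U\setminus\{a\}}(\bar c_{ak}+\bar c_{ka})\,\rho_a(k)^2<\infty .$$
The weights are finite and their sum is infinite, which proves the first claim. The second follows by duality, since transposing $c$ transposes $\bar c$. ∎

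**Theorem 7.2.** *Assume (W). Suppose that $U$ is infinite and only finitely many of its states are isolated. Then a solution exists iff (E) holds.*

*Proof.* Necessity is contained in Lemma 2.1. Assume (E).

**Step 1. The initial chain.** By Lemma 4.1, Theorem 5.2 applies with $\mathcal G=\mathcal F$ and $\mathcal D=\mathcal D_0$, and gives a supersolution. There are finitely many pairs of isolated states. We reroute the excess on each of them through a non-isolated state of $U$, and call the resulting resolvent $R^1$.

**Step 2. Successive reroutings.** Enumerate as $(i_n,j_n)$, $n\geq 1$, the ordered pairs of distinct states of $U$ that are not both isolated. Let $I_n$ be finite sets increasing to $I$.

Suppose we have a supersolution $R^n$, with intensities $q^n_{xy}$, whose excess is confined to the pairs with index at least $n$. Choose $\lambda_n\ge\lambda_{n-1}+1$, where $\lambda_0=0$, so large that the following hold for $x,y\in I_n$:

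- $\lambda_nR^n_{\lambda_n}(x,x)\ge1-1/n$;
- $\lambda_n(\lambda_nR^n_{\lambda_n}(x,y)-\delta_{xy})$ is within $1/n$ of $q^n_{xy}$ if the latter is finite, and is less than $-n$ otherwise.

Now reroute the whole excess on $(i_n,j_n)$ through a non-isolated $k\in U$ that does not occur in the first $n$ pairs. One of $i_n,j_n$ is non-isolated. So, by Lemmas 3.3 and 7.1, we can choose $k$ so that the new resolvent satisfies
$$d(R^n,R^{n+1})\le2^{-n}\lambda_n^{-2}.$$
The pairs $(i_n,k)$ and $(k,j_n)$ have indices larger than $n$. Hence $R^{n+1}$ is a supersolution whose excess is confined to the pairs with index at least $n+1$, and the induction continues. For fixed $x$ and $y$ we have $q^n_{xy}=q_{xy}$ for all large $n$.

**Step 3. The limit.** The matrices $R^n_\lambda$, $\lambda\ge1$, converge entrywise to matrices $R_\lambda$, and
$$\lambda_n^2\,|R_{\lambda_n}(x,y)-R^n_{\lambda_n}(x,y)|\le2^{1-n}/m_x. \tag{7.1}$$
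We have $\lambda R^n_\lambda(x,y)\le\min(1,m_y/m_x)$, and $m$ is finite. By dominated convergence, the Hilbert equation and the first two identities in (2.2) pass to the limit. The third condition in (2.2) follows from (7.1) and the choice of $\lambda_n$. So $R_\lambda$ is the resolvent of a chain.

For this chain the limit in (2.1) exists, and may therefore be computed along the sequence $\lambda_n$. By (7.1) and the choice of $\lambda_n$, it equals $q_{xy}$ for all $x$ and $y$. ∎

**Corollary 7.3.** *Assume (W), and let all states be instantaneous. A solution exists iff for all $a\ne b$,*
$$\sup_{F}\ \min\Bigl\{\sum_{i,j\in F}m_iq_{ij}(f_i-f_j)^2:\ f_a=1,\ f_b=0\Bigr\}<\infty ,$$
*where $F$ runs over the finite sets containing $a$ and $b$, and the sum is over $i\neq j$.*

*Proof.* Here $\bar c=c$, so by (W) no state is isolated. Admissible functions are just the bounded functions of finite energy, so (E) implies the displayed condition. Conversely, the minimizers can be taken with values in $[0,1]$. By Fatou's lemma, any pointwise limit point of them as $F\uparrow I$ has finite energy, and it separates $a$ from $b$. ∎

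## 8. Examples

In each example we prescribe the flux $c$, take an arbitrary $m$, and put $q_{ij}:=c_{ij}/m_i$. The diagonal is given by (W).

### 8.1. Example A: two instantaneous states

Let $a$ and $b$ be the centres of two disjoint infinite stars, with unit flux in both directions along each edge. Put $c_{ab}=\alpha$ and $c_{ba}=\beta$. Add a disjoint copy of $\mathbb Z$ with $c_{n,n+1}=\gamma>0$.

The indicator of one star is admissible, so (E) holds. Up to null sets, $\partial$ consists of $a$, $b$, one entrance and one exit, and $[a]=\{a\}$, $[b]=\{b\}$. The paths that run through $\mathbb Z$ have mass $\gamma$. By Theorem 6.4, a solution exists iff
$$|\alpha-\beta|\le\gamma .$$
Thus existence depends on a part of the state space that $Q$ does not connect to $a$ or $b$ at all. The surplus returns by entering $\mathbb Z$ at $-\infty$ and leaving at $+\infty$.

### 8.2. Example B: all states instantaneous

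Take a tree in which every vertex has infinite degree. Let each edge carry flux $2$ away from the root and flux $1$ towards it. Indicators of subtrees have finite energy and separate points. So a solution exists, although the flux across every edge is unbalanced.

Next, join $a$ and $b$ by infinitely many disjoint paths of length three, and attach a tree with infinite degrees to every vertex. Put unit flux in both directions on all edges. Williams' conditions [18] for a totally instantaneous matrix to be the derivative of a transition function are:

- $\sum_{j\notin\{x,y\}}\min(q_{xj},q_{yj})<\infty$ for all $x\ne y$;
- there is an infinite set $J$ with $\sum_{j\in J\setminus\{x\}}q_{xj}<\infty$ for all $x$.

Both hold here, since two vertices have at most one common neighbour, and $J$ can be taken to be a ray. However, every function that separates $a$ from $b$ has infinite energy. So no transition function with this $Q$ has $m$ as an invariant distribution.

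### 8.3. Example C: infinitely many isolated states

Let $I$ be the set of finite sequences of non-negative integers, and fix $m$. Matrices on $I$ carry the topology of entrywise convergence.

**Theorem 8.1.** *Consider the matrices that satisfy (W) and have infinitely many isolated instantaneous states. There is no Borel set of matrices that contains, among these, exactly the ones that have a solution.*

*Proof.* A *tree* is a non-empty subset of $I$ closed under taking initial segments. The trees that have an infinite branch form a complete analytic, hence non-Borel, set [9, Theorem 27.1]. The same is true within the class of trees in which all the one-term sequences $(2n)$ are terminal nodes. Indeed, any tree is brought to this form by replacing each first coordinate $n$ by $2n+1$ and then adding these nodes.

Let $T$ be such a tree. Let $T'$ consist of $T$ and all one-step extensions $sn$ of the sequences $s\in T$. Put
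$$c^0_{s,sn}=c^0_{sn,s}:=2^{|s|},\qquad s\in T,\ n\ge0,$$
where $|s|$ is the length of $s$, and let all other entries of $c^0$ be zero. Define $c$ by adding $1$ to the flux from the root $\emptyset$ to $(0)$.

Then (W) holds, $U=T$, and all the states $(2n)$ are isolated. The matrix $Q$ depends continuously on $T$. States outside $T'$ carry no flux and may be discarded. It suffices to show that *a solution exists iff $T$ has an infinite branch*. We write $T'_s$ for the set of sequences in $T'$ that begin with $s$.

**Step 1. $T$ has an infinite branch $s_0,s_1,\dots$.** Add a state $o$ with $m_o=1$, and extend $c^0$ by unit flux in both directions between $o$ and each $s_n$. Consider the indicators of the sets $T'_s$, with $o$ included exactly when $s$ lies on the branch. They have finite energy and separate points.

By Proposition 9.1, there is a chain with this symmetric flux, and $o$ is instantaneous for it. Using Lemma 3.2, add unit flux along the cycle $\emptyset\to(0)\to o\to\emptyset$. Then erase $o$ by Lemma 3.4. The result is a solution.

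**Step 2. $T$ has no infinite branch.** Give $T'$ the topology generated by the sets $T'_s$ and their complements. This space is compact. To see this, identify each node with the set of its initial segments. A pointwise limit of such sets is non-empty, linearly ordered and closed under initial segments, so it corresponds to a node or to an infinite branch.

Every function $f$ of finite energy is continuous on $T'$. Indeed, the points of $T'\setminus T$ are open. Fix $s\in T$, and let $e_n$ be the part of $\mathcal E(f)$ that comes from the edge $\{s,sn\}$ and the edges of $T'_{sn}$. Since $\sum_{k\geq 0}2^{-k}=2$, the Cauchy–Schwarz inequality gives $|f(t)-f(s)|^2\le2e_n$ for all $t\in T'_{sn}$. As $e_n\to0$, $f$ is continuous at $s$.

Suppose that a solution exists. By Lemma 2.1, its resolvent maps bounded functions to continuous functions on the compact space $T'$. Hence its Ray–Knight compactification is $T'$ itself.

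We use two standard facts; see [18] and [16, Section III.57]. A chain has a version with càdlàg paths in its Ray–Knight compactification. For this version, the expected number of jumps from $i$ to $j$ up to time $t$ is $q_{ij}$ times the expected time spent at $i$. In equilibrium this number is $tc_{ij}$.

The set $T'_{(0)}$ is both open and closed. So the process enters and leaves it only by jumps, and entrances alternate with departures. Their expected numbers up to time $t$ therefore differ by at most $1$. But these numbers are $2t$ and $t$, a contradiction. ∎

## 9. Appendix: the reversible case

The following fact was used in Section 8.3. It belongs to the Dirichlet form approach of [15] (see [5, 17] for the general theory and [10] for stable chains), and we claim no novelty for it.

**Proposition 9.1.** *Assume (W). Suppose that $c$ is symmetric and that functions of finite energy separate the points of $I$. Then there is a solution.*

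*Proof.* Consider $\mathcal E$ on the functions in $\ell^2(m)$ that have finite energy. This form is Markovian, and it is closed by Fatou's lemma. Its domain is a separating lattice containing the constants. So each $1_a$ is a decreasing limit of its members, and the domain is dense. The associated self-adjoint semigroup fixes the constants and is thus a chain.

Let $a\ne b$. Take $f,g$ in the domain, with values in $[0,1]$, such that $fg=0$ and $f(a)=g(b)=1$. Then
$$\tilde c_{ab}\le\lim_{t\to0}t^{-1}\langle f,P(t)g\rangle=-\mathcal E(f,g)=\sum_{i,j}c_{ij}f_ig_j<\infty .$$
Letting $f\downarrow1_a$ and $g\downarrow1_b$ gives $\tilde c_{ab}\le c_{ab}$.

Deleting the edge $\{a,b\}$ gives another form with the same domain, and so another chain. Our chain is obtained from that one by adding the flux $c_{ab}$ in both directions, as in Lemma 3.2. Hence $\tilde c_{ab}\ge c_{ab}$.

Finally, if $a\in U$, then $\tilde q_a\ge\sum_{j\ne a}q_{aj}=\infty$. If $a\in S$, then $1_a$ lies in the domain, and $m_a\tilde q_a=\mathcal E(1_a)=m_aq_a$. ∎
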